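# Size Ramsey numbers of stars: the conjectures of Pikhurko and of Faudree and Sheehan

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Pikhurko's conjecture that $\hat r(K_{1,k},F)=(\chi(\chi-2)/2+o(1))k^2$ for every fixed graph $F$ of chromatic number $\chi\ge4$. We prove the exact formula for $\hat r(K_{1,k},K_n)$ conjectured by Faudree and Sheehan for all $k\ge2$ and all $n\ge n_0$, where $n_0$ is an absolute constant, and we determine the extremal graphs. For $n=3$, where that formula fails, we show that $\hat r(K_{1,k},K_3)=k^2+(\sqrt2+o(1))k^{3/2}$.

## 1. Introduction

Write $G\to(F_1,F_2)$ if every red–blue colouring of $E(G)$ contains a red $F_1$ or a blue $F_2$. The size Ramsey number $\hat r(F_1,F_2)$ is the least number of edges of such a graph $G$. Stars versus cliques were already studied in the paper of Erdős, Faudree, Rousseau and Schelp [2] that introduced these numbers.

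Put $r=n-1$. Let $G_1$ be $K_{rk+1}$ with the edges of a $K_k$ removed. For even $k$, let $G_2$ be $K_{rk+1}$ with a matching of $rk/2$ edges removed. Extending a conjecture of Erdős [1] for $n=3$, Faudree and Sheehan [3] conjectured in 1983 that

$$
\hat r(K_{1,k},K_n)=
\begin{cases}
\binom{rk+1}{2}-\binom k2&\text{if $k\ge n$ or $k$ is odd},\\[2pt]
\binom{rk+1}{2}-\frac{rk}{2}&\text{otherwise.}
\end{cases}\tag{1}
$$

The best previous results known to us are the following.

- Faudree and Sheehan [3] proved (1) for $k=2$, and for host graphs with exactly $rk+1$ vertices.
- Miralaei, Omidi and Shahsiah [6] proved (1) for $n\ge k^3+2k^2+2k$.
- Pikhurko [7] disproved (1) for $n=3$. He showed that
$$k^2+(0.577+o(1))k^{3/2}<\hat r(K_{1,k},K_3)<k^2+\sqrt2\,k^{3/2}+k.$$
- Pikhurko [8] proved that $\hat r(K_{1,k},F)\le \chi(\chi-2)k^2/2+o(k^2)$ for every fixed $F$ of chromatic number $\chi\ge4$. He conjectured that this is sharp, and proved it for $\chi=4$. His general lower bounds do not match it for $\chi\ge5$.

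We prove three theorems.

**Theorem 1.** *For every fixed graph $F$ of chromatic number $\chi\ge5$,*
$$\hat r(K_{1,k},F)\ge \frac{\chi(\chi-2)}2k^2-O\big(k^{3/2}\sqrt{\log k}\big).$$
*Together with [8], this proves Pikhurko's conjecture in full.*

**Theorem 2.** *There is an absolute constant $n_0$ such that (1) holds for all $n\ge n_0$ and all $k\ge2$. Up to isolated vertices, every extremal graph is $G_1$ or $G_2$.*

**Theorem 3.** $\hat r(K_{1,k},K_3)=k^2+\sqrt2\,k^{3/2}+O\big(k^{5/4}\sqrt{\log k}\big)$.

The constant $n_0$ is large and we do not compute it. For $4\le n<n_0$ we do not prove the exact formula (1), although by Theorem 1 and [8] it is asymptotically correct as $k\to\infty$.

Theorems 1 and 3 are proved in Section 3, by combining the greedy deletion of vertices of maximum degree (compare [7, 8]) with fractional partitions. Theorem 2 is proved in Sections 4 and 5. As in [6, 8], we peel off induced subgraphs of maximum degree less than $k$, choosing them by Favaron's potential function [4]. The main new step is a biased random splitting of the first of these subgraphs. Its errors are controlled by quantities that themselves force extra edges.

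## 2. Preliminaries

Throughout, $k\ge2$. For a vertex set $X$, let $N_X(v)$ be the set of neighbours of $v$ in $X$, and let $d_X(v)=|N_X(v)|$. Let $\bar d_X(v)$ be the number of non-neighbours of $v$ in $X\setminus\{v\}$. Let $e(X)$ and $\bar e(X)$ be the numbers of edges and non-edges inside $X$.

A vertex set is **sparse** if it induces maximum degree less than $k$. A graph is **$r$-splittable** if its vertex set is a union of $r$ sparse sets. Colouring edges inside the parts red and all others blue shows that an $r$-splittable graph does not arrow $(K_{1,k},F)$ when $\chi(F)>r$.

We use the following facts freely.

- Any set of at most $ck$ vertices is a union of $c$ sparse sets.
- A set of $k+q$ vertices is sparse if and only if each of its vertices has at least $q$ non-neighbours in it.
- A graph of maximum degree less than $ik$ is $i$-splittable (Lovász [5]). To see this, take an $i$-partition with the fewest edges inside the parts.

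The next lemma is essentially from [3].

**Lemma 4.** *Suppose that $X$ contains no sparse $(k+1)$-set. Then either at most $k$ vertices of $X$ lie in non-edges of $X$, or $k$ is even and the non-edges of $X$ form a matching.*

*Proof.* Suppose that the nontrivial components of the complement of $G[X]$ contain at least $k+1$ vertices. Take these components in decreasing order of size, ending with a connected piece of one of them, to obtain exactly $k+1$ vertices. This set is sparse unless the last piece is a single vertex.

In that case, if the first component has at least three vertices, delete a non-cut vertex from it and enlarge the last piece to an edge. This again gives a sparse set. So all the components have two vertices, and $k$ is even. ∎

We will prove Theorem 2 in the following stronger form.

**Theorem 5.** *There is an absolute constant $r_0$ with the following property. Let $r\ge r_0$ and $k\ge2$. If $G$ is not $r$-splittable and $e(G)\le\binom{rk+1}2-\binom k2$, then some set of $rk+1$ vertices of $G$ contains no sparse $(k+1)$-set.*

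*Proof of Theorem 2 from Theorem 5.* By Lemma 4, such a graph $G$ contains $G_1$, or $k$ is even and it contains $G_2$. The right side of (1) is $e(G_1)$ for odd $k$ and $\min\{e(G_1),e(G_2)\}$ for even $k$. It remains to recall why both graphs arrow $(K_{1,k},K_{r+1})$. Consider a colouring with no red $K_{1,k}$.

The graph $G_1$ has $(r-1)k+1$ universal vertices. So we can, $r$ times, select a remaining universal vertex and discard it together with its red neighbours. At least one vertex is left, and it forms a blue $K_{r+1}$ with the selected vertices.

For $G_2$, the red edges and the removed matching form a graph of maximum degree at most $k$. Every $k$-regular component of this graph has a perfect matching, hence even order. By Brooks' theorem the graph is $k$-colourable. It therefore has an independent set of size $r+1$, which is a blue clique. ∎

## 3. The asymptotic results

Let $k$ be large, and put $\kappa=k-3\sqrt{k\log k}$. By Chernoff's bound,

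$$\text{a sum of independent indicators with mean at most $\kappa$ reaches $k$ with probability at most $k^{-4}$.}\tag{2}$$

A **greedy order** $v_1,v_2,\dots$ of a graph is obtained by repeatedly deleting a vertex of maximum degree. Let $d_i$ be the degree of $v_i$ when it is deleted. Then $d_1\ge d_2\ge\cdots$ and $\sum d_i=e(G)$.

**Proposition 6.** *Fix $r\ge4$. If $G=(V,E)$ is not $r$-splittable and $e(G)\le r^2k^2$, then there is a set $S\subseteq V$ with $|S|\ge(r-1)\kappa$ and*
$$e(G)-e(V\setminus S)-k|S|\ge\tfrac12(r-1)^2k^2-O\big(k^{3/2}\sqrt{\log k}\big).$$

Theorem 1 follows by taking $r=\chi-1$, since $(r-1)+(r-1)^2/2=\chi(\chi-2)/2$.

*Proof.* Delete isolated vertices, so that $|V|\le k^3$. Call a function $f:V\to[0,\infty)$ *feasible* if $\sum_{u\in N(v)}f(u)\le\kappa$ whenever $f(v)>0$.

There are no feasible $f_1,\dots,f_r$ with $\sum f_i\ge1$ everywhere. Otherwise, independently put each vertex $v$ in part $i$ with probability $f_i(v)/\sum_l f_l(v)$. By (2), all parts are sparse with positive probability.

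Take a greedy order. For $y>0$ define
$$S_y=\{v_i:d_i>y\kappa\},\qquad V_y=V\setminus S_y,\qquad \tau(y)=|S_y|/\kappa,\qquad h(y)=\tau(y)+y-r.$$
Then $G[V_y]$ has maximum degree at most $y\kappa$.

The *mass* of $f$ is $\kappa^{-1}\sum_v f(v)$. Every nonnegative function of mass at most $1$ is feasible. So is $c\mathbf 1_{V_y}+g$, whenever $c\ge0$ and $g\ge0$ is supported on $V_y$ and has mass at most $1-cy$.

**Claim.** *Let $a\ge1$ and $b\ge0$ be integers, and let $a\le y\le z$. Put $p=a/y$ and $q=1-p$. If $qz\le b$ and $\tau(z)\le r-a-b$, then $p\,h(y)+q\,h(z)>0$.*

To prove this, start with $a$ copies of $\mathbf 1_{V_y}/y$, with $b$ copies of $(q/b)\mathbf 1_{V_z}$, and with $r-a-b$ zero functions. Their sum falls short of $1$ by $p\mathbf 1_{S_y}+q\mathbf 1_{S_z}$. Keeping all functions feasible, we may add mass $r-a-b$ anywhere, and further mass $b-qz$ on $V_z$. The shortfall on $S_z$ has mass $\tau(z)\le r-a-b$. Since the whole shortfall cannot be covered,
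$$p\tau(y)+q\tau(z)>r-a-qz.$$
This is the Claim.

Taking $y=z=a=i$ and $b=0$ rules out $\tau(i)\le r-i$. Thus $h(i)>0$ for $i=1,\dots,r$. For $1\le i\le r-1$, let $P_i$ and $N_i$ be the integrals over $[i,i+1]$ of the positive and negative parts of $h$. We show that $\sum N_i\le\sum P_i$.

First let $1\le i\le r-2$ and $0<w<1$. Put $y=i+1-w$ and $z=i+1+w$, and suppose that $h(y)=-\eta<0$. Since $\tau(y)\ge\tau(i+1)$, we have $\eta<w$. We claim that $h(z)\ge\eta$. If not, then $\tau(z)<r-i-1$. With $a=i$ and $b=1$ we have $p\ge q$ and
$$qz=\frac{(1-w)(i+1+w)}{i+1-w}\le1,$$
so $h(z)<\eta$ contradicts the Claim. Integrating over $w$ gives

$$N_i\le P_{i+1}\qquad(1\le i\le r-2).\tag{3}$$

This suffices if $N_{r-1}=0$. Otherwise, put $\eta(\xi)=\max\{0,-h(r-1+\xi)\}$ for $0<\xi<1$. When $\eta(\xi)>0$, apply the Claim with
$$a=1,\qquad b=r-2,\qquad z=r-1+\xi,\qquad 1\le y\le 1+\frac2{1+\xi}.$$
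Its hypotheses hold, because $\tau(z)<1$ and $q\le 2/(3+\xi)\le(r-2)/z$ for $r\ge4$. We obtain
$$h(y)>(y-1)\eta(\xi).$$
The range of $y$ contains $[1,2]$, so $N_1=0$ and $P_1\ge\frac12\sup\eta\ge N_{r-1}/2$. The substitution $y=1+2/(1+\xi)$ gives
$$P_2\ge\int_0^1\frac{4\eta(\xi)}{(1+\xi)^3}\,d\xi\ge \frac{N_{r-1}}2.$$
Together with (3) for $2\le i\le r-2$, this again gives $\sum N_i\le\sum P_i$.

Hence $\int_1^r\tau\ge(r-1)^2/2$. For $S=S_1$ we obtain
$$e(G)-e(V\setminus S)-\kappa|S|=\sum_i(d_i-\kappa)^+=\kappa^2\int_1^\infty\tau\ge\tfrac12(r-1)^2\kappa^2.$$
Finally, $(r-1)\kappa<|S|\le e(G)/\kappa=O(k)$, and the proposition follows. ∎

*Proof of Theorem 3.* The upper bound is Pikhurko's [7]. For the lower bound, let $G$ be a graph that is not $2$-splittable, has no isolated vertices, and has at most $k^2+2k^{3/2}$ edges. Take a greedy order and put $\Delta=d_1$. We have $d_{k+1}\ge k$, so $e(G)\ge\Delta+k^2$ and $k\le\Delta\le2k^{3/2}$.

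Fix an integer $m$ with $1\le m<\kappa$, and let $S=\{v_1,\dots,v_m\}$. Choose $Q\subseteq V\setminus S$ by including each vertex independently with probability $p=(\kappa-m)/\Delta$. By (2) and Chernoff's bound, with high probability:

- $S\cup Q$ is sparse;
- every vertex with at least $k$ neighbours in $V\setminus S$ has at least $pk-3\sqrt{pk\log k}$ neighbours in $Q$.

The set $V\setminus(S\cup Q)$ is then not sparse, so
$$d_{m+1}\ge k+pk-3\sqrt{pk\log k}.$$
Sum this over $m$, and use $d_{m+1}\ge k$ for $\kappa\le m\le k$. Since $pk\le k^2/\Delta$ and $k^2/\Delta\ge\sqrt k/2$, we get
$$e(G)\ge k^2+\Delta+\frac{k^3}{2\Delta}\Big(1-O\big(k^{-1/4}\sqrt{\log k}\big)\Big).$$
The inequality of arithmetic and geometric means completes the proof. ∎

## 4. A sharp bound for the first few parts

Put
$$b_j=\binom{jk}2-\binom k2=(j-1)k^2+\binom{(j-1)k}2.$$

**Proposition 7.** *For every $j\ge2$ there are $C$ and $k_0$ such that the following holds for $k\ge k_0$. Let a graph have vertex partition $B\cup W\cup U$, and let $p,s,x\ge0$ and $t\ge1$ be integers. Assume that:*

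- *$B$ is sparse, and $W$ is a union of $j-1$ sparse sets;*
- *$|W|=(j-1)k+s$, and $d_B(w)\ge k$ for all $w\in W$;*
- *$|U|=pk+t$, and the graph is not $(j+p)$-splittable;*
- *$U_0\subseteq U$ has at least $40k$ vertices, and $k\le d_B(u)\le k+x$ for all $u\in U_0$;*
- *$s+t+x+e(B)/k\le k^{0.6}$.*

*Then:*

*(i) $e(B\cup W)\ge b_j+\frac12(ks+e(B))-Ck(t+x)$.*

*(ii) There is a set $U'\subseteq U_0$ with $|U'|\ge|U_0|/2$ such that, for all $u,v\in U'$,*
$$|N_B(u)\triangle N_B(v)|\le C\big(s+t+x+e(B)/k\big)^2.$$

We need a standard kind of estimate for empirical distributions. Write $\bar z=\min\{z,1-z\}$.

**Lemma 8.** *Take $\nu$ independent uniform points in $[0,1]$, and let $F(z)$ count those in $[0,z]$. For $0<\delta\le1$,*
$$\mathbb E\sup_{0\le z\le1}\big(|F(z)-\nu z|-\delta\nu\bar z\big)=O(1/\delta).$$

*Proof.* The supremum is nonnegative on each half of $[0,1]$, so by symmetry it suffices to consider $z\le1/2$. Let $M_i$ be the supremum of $|F(z)-\nu z|$ over $z\le1/2$ with $\nu z\le2^i\delta^{-2}$. The process $(F(z)-\nu z)/(1-z)$ is a martingale. Doob's inequality and the fourth moment of the binomial distribution give $\mathbb EM_i^4=O(4^i\delta^{-4})$.

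The supremum in question is at most $M_0+\sum_{i\ge1}(M_i-2^{i-1}/\delta)^+$. Since $(M-c)^+\le M^4/c^3$, the term with index $i$ has expectation $O(2^{-i}/\delta)$. ∎

*Proof of Proposition 7.* Put $L=B\cup W$. Since the graph is not $(j+p)$-splittable,

$$\text{any $c$ sparse sets together cover fewer than $|L|+(c-j)k+t$ vertices.}\tag{4}$$

Let $H=\{b\in B:d_B(b)\ge k/4\}$ and $\ell=|H|$, so that $\ell\le8e(B)/k$. Let $\gamma=\gamma(j)\in(0,1)$ be a small constant, chosen at the end. Put
$$\sigma=t+x+\gamma(s+\ell)+1/\gamma,\qquad A=\lceil\sqrt{k\sigma}\,\rceil.$$
In this proof, the constants in $O(\cdot)$ are absolute, while $o(\cdot)$ refers to $k\to\infty$ with $j$ and $\gamma$ fixed. We have
$$\sqrt k\le A=o(k),\qquad \sigma+s+\ell=o(A).$$
The graph induced on $B$ has at most $k^2$ non-isolated vertices, which justifies the union bounds below.

### Step 1. Combining part of $B$ with vertices of $U$

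**Claim A.** *Let $Z\subseteq B$, let $U^*\subseteq U$ with $|U^*|\ge2k$, and let $a$ be an integer with $A/2\le a\le k-A/2$. Suppose that*

- *$d_Z(u)\le a$ for $u\in U^*$;*
- *$d_Z(b)\le a/2$ for $b\in Z\setminus H$;*
- *$d_Z(b)\le a+\gamma(k-a)/10$ for $b\in Z\cap H$.*

*Then $Z\cup U^*$ contains a sparse set of at least $|Z|+k-a-\gamma\ell$ vertices.*

Start with $D=\emptyset$ and a pool equal to $U^*$. While some $b\in(Z\cap H)\setminus D$ has fewer than $\gamma|U^*|/2$ non-neighbours in the pool, add $b$ to $D$. After each addition, discard from the pool all vertices with more than $\gamma\ell$ non-neighbours in $D$.

There are at most $\ell\gamma|U^*|/2$ non-adjacent pairs $(b,u)$ such that $u$ was in the pool when $b$ entered $D$. Each discarded vertex lies in more than $\gamma\ell$ of these pairs. So the final pool has at least $|U^*|/2\ge k$ vertices.

Let $Y$ be a uniformly random subset of the final pool of size
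$$y=k-a+|D|-\lfloor\gamma\ell\rfloor=(1+o(1))(k-a).$$
Note that $y\le k$. By the hypergeometric tail bound, we can choose $Y$ so that every vertex of $(Z\cap H)\setminus D$ has at least $\gamma y/4$ non-neighbours in $Y$. The degrees in $(Z\setminus D)\cup Y$ are then at most

- $y-1+a-|D|+\lfloor\gamma\ell\rfloor=k-1$ for vertices of $Y$;
- $y+a/2<k$ for vertices of $Z\setminus H$;
- $y-\gamma y/4+a+\gamma(k-a)/10<k$ for the remaining vertices.

This proves Claim A.

### Step 2. Many vertices of $U_0$ have similar neighbourhoods

Split $B=Z_1\cup Z_2$ uniformly at random, and order $U_0$ by $a_u=d_{Z_1}(u)$. Let $U_1$ and $U_2$ consist of the lowest and the highest $\lceil|U_0|/20\rceil$ vertices respectively. Put $a^-=\max_{U_1}a_u$ and $a^+=\min_{U_2}a_u$.

By the Chernoff and Markov inequalities, with probability $1-o(1)$ we have $a^\pm=k/2+o(k)$, and $d_{Z_i}(b)\le d_B(b)/2+o(k)$ for all $b\in B$ and $i=1,2$. In that event, Claim A applies to both $(Z_1,U_1,a^-)$ and $(Z_2,U_2,k+x-a^+)$. Together with the parts of $W$, we get $j+1$ sparse sets covering at least
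$$|L|+k+a^+-a^--x-2\gamma\ell$$
vertices. By (4), $a^+-a^-\le2\sigma$.

At least $90\%$ of the values $a_u$ lie in $[a^-,a^+]$. Hence, for independent uniform $u,v\in U_0$,
$$\mathbb P(|a_u-a_v|\le2\sigma)\ge0.81-o(1).$$

On the other hand, fix $u,v$ with $d=|N_B(u)\triangle N_B(v)|>100\sigma^2$. Then $a_u-a_v$ is a translate of a $\mathrm{Bin}(d,1/2)$ variable, so
$$\mathbb P(|a_u-a_v|\le2\sigma)\le(4\sigma+1)/\sqrt d\le1/2.$$
Thus at least half of the ordered pairs have $d\le100\sigma^2$. So there are $u_0\in U_0$ and $U'\subseteq U_0$, with $|U'|\ge|U_0|/2$, such that $|N_B(u)\triangle N_B(u_0)|\le100\sigma^2$ for all $u\in U'$. This proves (ii).

Fix a $k$-subset $N$ of $N_B(u_0)$. Then $|N_B(u)\triangle N|\le101\sigma^2$ for all $u\in U'$.

### Step 3. A biased random ordering of $B$

Let $\theta=1/(100\sigma)\le\gamma/100$, and put $z^*=z+\theta\bar z$ for $z\in[0,1]$. Give the vertices $b\in B$ independent uniform labels $\xi_b\in[0,1]$, and set
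$$Z_z=\{b\in N:\xi_b\le z\}\cup\{b\in B\setminus N:\xi_b\le z^*\}.$$
Almost surely, $Z_z$ grows from $\emptyset$ to $B$ one vertex at a time. For $w\in W$ and $u\in U'$, define the nonnegative quantities
$$\pi(w)=\sup_z\big(|N\cap Z_z|-d_{Z_z}(w)\big),\qquad \pi'(u)=\sup_z\big(d_{Z_z}(u)-|N\cap Z_z|\big).$$
We show that both have expectation $O(\sigma)$. For $w$, about whose neighbourhood we know nothing, this is the purpose of the bias.

Choose a $k$-subset $M$ of $N_B(w)$, and put $\nu=|M\setminus N|=|N\setminus M|$. Let $F_1$ and $F_2$ be the counting functions of the labels in $N\setminus M$ and $M\setminus N$. Since $\overline{z^*}\le2\bar z$,
$$F_1(z)-F_2(z^*)\le\Big(|F_1(z)-\nu z|-\tfrac\theta3\nu\bar z\Big)+\Big(|F_2(z^*)-\nu z^*|-\tfrac\theta3\nu\overline{z^*}\Big).$$
Lemma 8 gives $\mathbb E\pi(w)=O(\sigma)$.

For $u\in U'$, the sizes of $N_B(u)\setminus N$ and $N\setminus N_B(u)$ differ by at most $x$, and both are $O(\sigma^2)$. Lemma 8 with $\delta=\theta$ gives
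$$\mathbb E\pi'(u)\le x+O(\theta\sigma^2)+O(1/\theta)=O(\sigma).$$

We can therefore fix the labels so that the following hold, with an absolute constant $C_1$.

(a) $\sum_{w\in W}\pi(w)=O(jk\sigma)$.

(b) The set $U^*=\{u\in U':\pi'(u)\le C_1\sigma\}$ has at least $|U'|/2\ge2k$ vertices.

(c) Uniformly over all $z$ with $k\bar z\ge A/2$ and all $b\in B$,
$$|N\cap Z_z|=kz+o(k\bar z),\qquad z\,d_B(b)-o(k\bar z)\le d_{Z_z}(b)\le z^*d_B(b)+o(k\bar z).$$

Indeed, (a) and (b) each hold with probability at least $2/3$ by Markov's inequality. The variables in (c) have variance $O(k\bar z)$, and $k\bar z\ge\sqrt k/2$. So (c) holds with probability $1-o(1)$, by Bernstein's inequality for $z\in k^{-1}\mathbb Z$ and monotonicity in $z$.

### Step 4. Finding a vertex of large degree

Put $\eta=\lceil(C_1+2)\sigma\rceil$. Call an integer $\lambda$ *admissible* if $\lambda=ik+a$ for integers $1\le i\le j-1$ and $A\le a\le k-A$.

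**Claim B.** *Let $\lambda$ be admissible, and let $K\subseteq W$ satisfy $|W\setminus K|=jk-\lambda-\eta$. Let $H'\subseteq H$ be such that every vertex of $H\setminus H'$ has at least $\gamma k/2$ non-neighbours in $K$. Then some $w\in K$ satisfies*
$$d_{K\cup B}(w)\ge\lambda-\pi(w)-\bar d_{H'}(w).$$

Suppose not. Write $\lambda=ik+a$, and put $a_0=\min\{a,k-a\}\ge A$. As $z$ increases, $|N\cap Z_z|+|H'\setminus Z_z|$ moves from $|H'|<a$ to $k$ in steps of size at most one. So we can choose $Z=Z_z$ with

$$|N\cap Z|+|H'\setminus Z|=a.\tag{5}$$

Then $|N\cap Z|=a+o(A)$. By (c) and monotonicity, $k\bar z\ge A/2$ and $kz=a+o(a_0)$.

Put $P=B\setminus(Z\cup H')$. We check that $K\cup P$ induces maximum degree less than $ik$. For $w\in K$,
$$d_{K\cup P}(w)\le d_{K\cup B}(w)-\big(|N\cap Z|-\pi(w)\big)-\big(|H'\setminus Z|-\bar d_{H'}(w)\big)<\lambda-a=ik.$$
For $b\in P$, use
$$|K|=ik-(k-a)+s+\eta,\qquad d_P(b)\le(k-a)\frac{d_B(b)}k+o(k-a).$$
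If $b\notin H$, its degree in $K\cup P$ is at most $ik-(3/4-o(1))(k-a)$. If $b\in H\setminus H'$, its degree is at most $ik-\gamma k/2+o(k)$. Thus $K\cup P$ is a union of $i$ sparse sets.

Next put $a'=|N\cap Z|+\lceil C_1\sigma\rceil=a+o(A)$. By (b), $d_Z(u)\le a'$ for $u\in U^*$. By (c),
$$d_Z(b)\le(a+\theta a_0)\frac{d_B(b)}k+o(a_0)\qquad(b\in B).$$
Since $\theta\le\gamma/100$, Claim A applies to $(Z,U^*,a')$. Using (5), we obtain $i+1$ sparse sets covering at least
$$|K|+|P|+|Z|+k-a'-\gamma\ell=|L|+(i+1-j)k+\eta-\lceil C_1\sigma\rceil-\gamma\ell$$
vertices. As $\eta-\lceil C_1\sigma\rceil-\gamma\ell\ge t$, this contradicts (4). Claim B follows.

### Step 5. Counting edges

For $m=0,1,\dots,(j-1)k-\eta-A$, we choose a vertex $w_m$ from $K_m=W\setminus\{w_0,\dots,w_{m-1}\}$.

Let $\lambda_m$ be the largest admissible integer not exceeding $jk-\eta-m$. These two numbers differ by at most $2A$, and they are equal for all but at most $2jA$ values of $m$. Let
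$$H_m=\{b\in H:\bar d_{K_m}(b)<\gamma k\}.$$
Delete at most $2A$ vertices from $K_m$ to obtain a set $K$ with $|W\setminus K|=jk-\lambda_m-\eta$. Claim B, with $H'=H_m$, gives a vertex $w_m\in K_m$ with
$$d_{K_m\cup B}(w_m)\ge\lambda_m-\pi(w_m)-\bar d_{H_m}(w_m).$$

Once a vertex belongs to $H_m$, it has fewer than $\gamma k$ non-neighbours among $w_m,w_{m+1},\dots$. Hence $\sum_m\bar d_{H_m}(w_m)\le\gamma k\ell\le k\sigma$. Every vertex of $W$ that is never chosen has at least $k$ neighbours in $B$. Using (a) and $A^2=O(k\sigma)$, we conclude that
$$
\begin{aligned}
e(L)&\ge e(B)+k|W|+\sum_m\big((j-1)k-\eta-m\big)-O(jk\sigma)\\
&\ge b_j+ks+e(B)-O(jk\sigma).
\end{aligned}
$$
Finally, $k\sigma\le k(t+x)+\gamma(ks+8e(B))+k/\gamma$. Taking $\gamma$ to be a sufficiently small absolute multiple of $1/j$ proves (i). ∎

## 5. Proof of Theorem 5

Let $r$ exceed a sufficiently large absolute constant. Let $G=(V,E)$ be a graph that is not $r$-splittable and has $e(G)\le\binom{rk+1}2-\binom k2$.

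### 5.1. Peeling off sparse sets

Put $\phi(X)=k|X|-e(X)$ and $T_0=V$. For $i=1,\dots,r$, choose $B_i\subseteq T_{i-1}$ maximizing $\phi$ and, subject to that, of minimum size. Set $T_i=T_{i-1}\setminus B_i$.

Deleting a vertex of degree at least $k$ does not decrease $\phi$. So every maximizer of minimum size is sparse. Adding a vertex with fewer than $k$ neighbours increases $\phi$, so every vertex of $T_i$ has at least $k$ neighbours in $B_i$.

The set $R=T_r$ is nonempty. We may therefore write
$$|B_i|=k+s_i,\qquad |T_i|=(r-i)k+t_i,\qquad\text{where } s_i\ge0\text{ and } t_i=|R|+\sum_{l>i}s_l\ge1.$$

Put $\alpha_i=\binom k2-e(B_i)$. For $i\ge2$, let $k+q_i$ be the largest size of a sparse subset of $B_{i-1}\cup B_i$. Note that $q_i\ge\max\{s_{i-1},s_i\}$.

**Lemma 9.** *If $q_i\ge1$, then $\alpha_i\le602kq_i$. If $q_i=0$, then the non-edges of $B_i$ form a matching of size $\alpha_i$, which is empty when $k$ is odd.*

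*Proof.* Write $B=B_{i-1}$ and $B'=B_i$. Every $X\subseteq B\cup B'$ satisfies $\phi(X)\le\phi(B)$. Also,

$$\phi(X)=\binom{k+1}2-\binom a2+\bar e(X)\qquad\text{when }|X|=k+a.\tag{6}$$

Suppose that $q_i=0$, so that $|B|=|B'|=k$. If some $k$-set contains all non-edges of $B\cup B'$, then (6) gives $\bar e(B)+\bar e(B')\le\bar e(B)$, so $B'$ is a clique. Otherwise Lemma 4 gives the conclusion.

Now suppose that $q_i\ge1$, and put $q=q_i+1$. It suffices to show that $\alpha_i\le301kq$. We may assume that $q<k/2$, so that $|B\cup B'|\le3k$.

Repeatedly delete from $B$ a vertex with fewer than $100q$ non-neighbours in what remains of $B$. Call the final set $K$, and obtain $K'$ from $B'$ in the same way.

We claim that $|K\cup K'|<k+q$. Select each vertex of $K\cup K'$ independently with probability $1/6$. A given vertex of $K\cup K'$ has fewer than $q$ selected non-neighbours with probability at most $e^{-7q}$. For each such vertex, also select $q$ of its non-neighbours in $K\cup K'$. The expected number of selected vertices is at most $3k(1/6+qe^{-7q})\le k$.

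So some set of at most $k$ vertices of $K\cup K'$ contains $q$ non-neighbours of every vertex of $K\cup K'$. Any extension of it to $k+q$ vertices within $K\cup K'$ would be sparse, contrary to the definition of $q$. This proves the claim.

Choose $X$ with $K\cup K'\subseteq X\subseteq B\cup B'$ and $|X|=k+q-1$. By (6),
$$\bar e(K)+\bar e(K')-q^2/2\le\bar e(B)\le\bar e(K)+100q|B|.$$
Therefore $\alpha_i\le\bar e(B')\le\bar e(K')+100q|B'|\le301kq$. ∎

Since $\sum_{i\ge2}s_i\le t_1-1$, we can choose $j$ with $5000<j\le10000$ and $s_j\le(t_1-1)/5000$. Constants depending only on $j$ are thus absolute. Put
$$B=B_1,\qquad W=B_2\cup\dots\cup B_j,\qquad L=B\cup W,\qquad s=s_2+\dots+s_j.$$
Then $t_1=s+t_j$.

For $v\in T_j$, define its *excess* by
$$\varepsilon(v)=\sum_{1\le l\le r:\ v\in T_l}\big(d_{B_l}(v)-k\big)\ge0.$$
Let $\mathcal M$ consist of the non-edges inside those sets $B_i$ for which $i>j$, $q_i=0$ and $t_i=1$. By Lemma 9, $\mathcal M$ is a matching. Call a pair in $\mathcal M$ *tight* if both its ends have excess zero. Finally, put
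$$I=\{l:s_l>0\},\qquad L^*=\bigcup_{l\in I}B_l.$$

### 5.2. The case of at least $5k$ tight pairs

In this case $k$ is even and $|R|=1$, so $|V\setminus L^*|=(r-|I|)k+1$. Every end of a tight pair lies in $T_l$, and has exactly $k$ neighbours in $B_l$, for every $l\in I$.

Fix $l\in I$. We show that all ends of tight pairs have the same neighbourhood in $B_l$. Let $u$ be such an end, and let $b\in N_{B_l}(u)$. Then

$$\text{if $B_l+u-b$ is sparse, $b$ is adjacent to both ends of every tight pair not containing $u$.}\tag{7}$$

Indeed, $(V\setminus L^*)-u+b$ then contains no sparse $(k+1)$-set, since otherwise $G$ would be $r$-splittable. By Lemma 4 its non-edges form a matching, which gives (7).

Suppose that $d_{B_l}(b)=k-1$. Then $B_l+u-b$ has the same size and the same value of $\phi$ as $B_l$, so it is sparse. For another tight pair $vv'$, statement (7) gives $\phi(B_l+v+v'-b)=\phi(B_l)+1$, a contradiction.

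Thus every vertex of $N_{B_l}(u)$ has degree at most $k-2$ in $B_l$. It follows that $B_l+u-b$ is sparse for every $b\in N_{B_l}(u)$. By (7), all ends of tight pairs have the same neighbourhood $N_l$ in $B_l$.

The set $V^*=(V\setminus L^*)\cup\bigcup_{l\in I}N_l$ has $rk+1$ vertices. Suppose that it contains a sparse $(k+1)$-set. Since $k+1$ is odd, the complement of $G[V^*]$ then contains a path on three vertices. Let $I'$ be the set of $l\in I$ for which this path meets $N_l$, so that $|I'|\le3$.

Using distinct tight pairs that avoid the path, form the following disjoint sparse sets:

- the path together with $(k-2)/2$ tight pairs;
- $B_l\setminus N_l$ together with $k/2$ tight pairs, for each $l\in I'$;
- $B_l$, for each $l\in I\setminus I'$.

These $|I|+1$ sets leave exactly $(r-|I|-1)k$ vertices uncovered. Hence $G$ is $r$-splittable, a contradiction. So $V^*$ is the set required by Theorem 5.

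From now on, assume that there are fewer than $5k$ tight pairs.

### 5.3. The graph is close to extremal

Counting edges along the sequence $B_1,\dots,B_r,R$ gives
$$e(G)=e(L)+\sum_{i>j}e(B_i)+e(R)+jk|T_j|+k\sum_{i>j}|T_i|+\sum_{v\in T_j}\varepsilon(v).$$
Subtracting $\binom{rk+1}2-\binom k2$, we obtain

$$0\ge e(L)-b_j+jk(t_j-1)+k\sum_{i>j}(t_i-1)+e(R)+\sum_{v\in T_j}\varepsilon(v)-\sum_{i>j}\alpha_i.\tag{8}$$

We now bound the last sum. Consider the indices $i>j$ of one fixed parity, and suppose there are $c$ of them. The corresponding sets $B_{i-1}\cup B_i$ are disjoint. Remove a sparse set of size $k+q_i$ from each. What remains of them, together with $R$, must have more than $ck$ vertices, since $G$ is not $r$-splittable. Adding the resulting inequalities for the two parities gives
$$\sum_{i>j}q_i\le2(|R|-1)+\sum_{i>j}(s_{i-1}+s_i)\le2(t_j-1)+s_j.$$

By Lemma 9 and the choice of $j$, the indices with $q_i\ge1$ contribute at most $jk(t_j-1)/2+ks/4$ to $\sum_{i>j}\alpha_i$. An index with $q_i=0$ and $t_i\ge2$ contributes at most $k/2\le k(t_i-1)/2$. The other indices contribute $|\mathcal M|$ in total.

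In each pair of $\mathcal M$, mark one end of largest excess. The marked vertices have total excess at least $|\mathcal M|-5k$. Put
$$U=T_{\lfloor r/2\rfloor},\qquad t=t_{\lfloor r/2\rfloor}.$$
At most half of each $B_i$ is marked, so $U\setminus R$ has at least $rk/4$ unmarked vertices. Let $U_0$ consist of $\lceil rk/8\rceil$ of them with the smallest excesses, and put $x=\max_{u\in U_0}\varepsilon(u)$. The unmarked vertices of $U\setminus R$ have total excess at least $rkx/8$.

Also, $\sum_{i>j}(t_i-1)\ge r(t-1)/4$. With $y_R=e(R)+\sum_{v\in R}\varepsilon(v)$, inequality (8) now gives

$$e(L)-b_j+y_R+k(t_j-1)+\frac{rk}8(t-1+x)\le\frac{ks}4+5k.\tag{9}$$

We want to apply Proposition 7 to $G[L\cup U]$, with $p=\lceil r/2\rceil$. All its hypotheses except the last hold by construction. We verify the last one for large $k$.

We have $e(L\cup R)=e(L)+jk|R|+y_R$ and $|R|\le t$. So (9) gives

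$$e(L\cup R)+k(t-1+x)\le b_j+ks/4+(j+5)k.\tag{10}$$

Since $e(L)\ge ks$, this implies $e(L\cup R)\le j^2k^2$. The graph $G[L\cup R]$ is not $j$-splittable. Let $S$ be the set given by Proposition 6 for this graph. The inequality $\phi((L\cup R)\setminus S)\le\phi(B)$ yields
$$
\begin{aligned}
e(L\cup R)&\ge k|W|+e(B)+\tfrac12(j-1)^2k^2-O\big(k^{3/2}\sqrt{\log k}\big)\\
&\ge b_j+ks+e(B)-O\big(k^{3/2}\sqrt{\log k}\big).
\end{aligned}
$$
Comparing with (10), we get $s+t+x+e(B)/k=O(\sqrt{k\log k})$, with an absolute implied constant.

Thus Proposition 7 applies whenever $k$ exceeds an absolute constant $k_1$, and gives

$$e(L)-b_j\ge\tfrac12(ks+e(B))-Ck(t+x).\tag{11}$$

After enlarging the absolute constant $C$, inequality (11) also holds for $k\le k_1$, because $e(L)\ge ks+e(B)$. Combining (9) and (11),
$$\frac s4+\frac{e(B)}{2k}+(t_j-1)+\frac r8(t-1+x)\le C(t+x)+5.$$
For $r$ larger than an absolute constant, this forces

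$$t=1,\qquad x=0,\qquad t_1=s+t_j=O(1),\qquad e(B)=O(k).\tag{12}$$

### 5.4. Finding the set of $rk+1$ vertices

By (12), we have $|R|=1$, $I\subseteq\{1,\dots,\lfloor r/2\rfloor\}$ and $|I|\le t_1=O(1)$. Every vertex of $U_0$ has exactly $k$ neighbours in each $B_l$ with $l\in I$. For $l\ge2$, two such neighbourhoods differ in at most $2s_l$ vertices. For $l=1$, we use Proposition 7(ii) if $k>k_1$, and the trivial bound $2k$ otherwise.

We obtain an absolute constant $D\ge1$ and a set $U'\subseteq U_0$, with $|U'|\ge rk/16$, such that
$$d_{L^*}(u)=|I|k,\qquad |N_{L^*}(u)\triangle N_{L^*}(v)|\le D\qquad(u,v\in U').$$

For $b\in L^*$, let $\omega(b)$ be the proportion of $U'$ adjacent to $b$. Averaging over $u$ and $v$ gives

$$\sum_{b\in L^*}\min\{\omega(b),1-\omega(b)\}\le\sum_{b\in L^*}2\omega(b)(1-\omega(b))\le D.\tag{13}$$

Let $Q=\{b\in L^*:\omega(b)>1/2\}$, and write $|Q|=|I|k+m$. Since $\sum_b\omega(b)=|I|k$, inequality (13) gives $m\le D$. Put
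$$V^*=(V\setminus L^*)\cup Q,\qquad\text{so that } |V^*|=rk+1+m.$$

**Claim C.** *We have $m\ge0$, and $V^*$ does not contain $m+1$ disjoint sparse $(k+1)$-sets.*

Partition $L^*\setminus Q$ into groups as follows. Start with singletons, and repeatedly merge two groups in the same $B_l$ if their combined $\omega$-weight is at most $1/2$. At the end, each $B_l$ has at most one group of weight at most $1/4$. By (13), there are at most $4D+|I|=O(1)$ groups. Each group is sparse, and at least half of $U'$ has no neighbour in it.

Suppose that the claim fails. Take $m+1$ disjoint sparse $(k+1)$-sets in $V^*$, or no sets if $m<0$. Since $r$ is large, we can add to each group $k$ previously unused vertices of $U'$ that have no neighbour in it. Each enlarged group is sparse. If $c$ sparse sets have been formed in total, at most $(r-c)k$ vertices remain. So $G$ is $r$-splittable, a contradiction. This proves Claim C.

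It remains to rule out $m\ge1$. In that case, every $u\in U'$ has at least $m$ non-neighbours in $Q$, so
$$\sum_{b\in Q}(1-\omega(b))\ge m.$$
Give each $b\in Q$ the weight $1-\omega(b)<1/2$. Starting with singletons, merge two groups whenever their combined weight is less than $1/2$. At the end, all groups have weight less than $1/2$, and at most one has weight less than $1/4$. So at least $2m\ge m+1$ groups have weight at least $1/4$. Let $Q_1,\dots,Q_{m+1}$ be such groups.

By (13), some vertex of $U'$ has at most $D$ non-neighbours in $Q$, and hence every vertex of $U'$ has at most $2D$. Therefore, for each $i$, at least $|U'|/(8D)$ vertices of $U'$ have a non-neighbour in $Q_i$.

Since $|Q|=O(k)$ and $r$ is large, we can choose disjoint sets $Y_1,\dots,Y_{m+1}\subseteq U'$, each of size $|Q|+k+1$, such that every vertex of $Y_i$ has a non-neighbour in $Q_i$. The non-edges of $Q_i\cup Y_i$ cover more than $k$ vertices. They do not form a matching, because $|Y_i|>|Q_i|$. By Lemma 4, each $Q_i\cup Y_i$ contains a sparse $(k+1)$-set. This contradicts Claim C.

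Hence $m=0$. By Claim C, the set $V^*$ has $rk+1$ vertices and contains no sparse $(k+1)$-set. This proves Theorem 5, and with it Theorem 2. ∎
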